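\documentclass[10pt]{article}
\usepackage[nohead,margin=1.0in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks
\renewcommand{\d}{\,{\rm d}}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\renewcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Res}{\mathcal R}
\newcommand{\K}{\mathcal K}

\title{Well-Posedness, Analyticity and Exponentially Convergent Time Stepping for Quasilinear Subdiffusion in Riemann--Liouville Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quasilinear subdiffusion model $\partial_tu-\nabla\cdot(a(x,t,u)\nabla\partial_t^{1-\alpha}u)=f$, in which the elliptic operator acts on a Riemann--Liouville derivative. The order $\alpha\in(0,1)$ is arbitrary, the domain is Lipschitz, and $a$ need only be measurable in $x$. For every bounded initial value we construct a global solution. All solutions obey a maximum principle, and if $a$ and $f$ are analytic in $(t,u)$, then $\|\partial_t^\ell u(t)\|_{L^\infty}\le C^{\ell+1}\ell!\,t^{-\ell}$. The solution is unique if the initial value, extended by zero, is continuous or has small jumps. For large jumps uniqueness can fail, for every $\alpha<1$. We also give an unconditionally energy stable Galerkin time stepping scheme of any degree. For analytic $a$ and $f$, under the same condition on the initial value and with no assumption on the solution, it attains arbitrarily high order, and its $hp$ version converges root-exponentially.

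\vskip5pt
\noindent\textbf{Keywords}: quasilinear subdiffusion, nonsmooth data, time analyticity, nonuniqueness, $hp$ time stepping
\end{abstract}

\section{Introduction}
Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded Lipschitz domain, and let $0<\alpha<1$ and $T>0$. This paper concerns the problem
\begin{equation}\label{eq:pde}
\left\{\begin{aligned}
\partial_tu-\nabla\cdot\big(a(x,t,u)\nabla\partial_t^{1-\alpha}u\big)&=f&&\text{in }\Omega\times(0,T),\\
u&=0&&\text{on }\partial\Omega\times(0,T),\\
u(0)&=u_0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Here $\partial_t^{1-\alpha}u=\partial_t(\omega*u)$ is the Riemann--Liouville derivative, $*$ is the convolution on $(0,t)$, and we write
\[
\omega(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad k(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad K=-k',\qquad\text{so that }k*\omega=1 .
\]
When $a=a(x)$, problem \eqref{eq:pde} can be rewritten with a Caputo derivative. This is no longer possible once $a$ varies in time, either explicitly or through $u$. In that situation random walk derivations place the fractional derivative inside the spatial operator \cite{HLS,MGZ}.

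Numerical analysis of nonlinear subdiffusion has concentrated on the Caputo form. For semilinear equations, high-order methods for rough data are available \cite{LiMa,ZhangWang}. For the quasilinear equation $\partial_t^\alpha u-\nabla\cdot(a(u)\nabla u)=f$, Zacher \cite{Zacher12} proved global solvability, and time stepping was analyzed in \cite{LFP,KK} under hypotheses on the solution. Jin, Quan, Wohlmuth and Zhou \cite{JQWZ} derived pointwise-in-time regularity from assumptions on the data, which include $u_0\in W^{2,4}(\Omega)$, and obtained the order $1+\alpha-\epsilon$ for a corrected BDF2 scheme. They closed with two problems: to extend the analysis to the model \eqref{eq:pde}, and to reach higher order, particularly for nonsmooth data.

Much less is known about \eqref{eq:pde}. McLean et al.\ \cite{MMAK} treated linear equations of this form with a time-independent diffusivity, and Mustapha \cite{Mustapha} proved exponential convergence of $hp$ time stepping in the linear autonomous case. Related Fokker--Planck and polymer models are studied in \cite{Fritz,FSW}, the latter for $\alpha>1/2$. We know of no well-posedness theory or error analysis for the quasilinear problem. It has no Kirchhoff transform. Moreover $\partial_t^{1-\alpha}u$ behaves like $t^{\alpha-1}u_0$, which is not square integrable for $\alpha\le1/2$.

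We solve the first problem of \cite{JQWZ}, and we solve the second one for the model \eqref{eq:pde}. The results hold for all $\alpha\in(0,1)$, on any time interval, and for coefficients that are merely measurable in $x$.
\begin{enumerate}
\item[(i)] For every $u_0\in L^\infty(\Omega)$ there is a weak solution. Every weak solution satisfies a maximum principle, and it is analytic in time with scale-invariant bounds if $a$ and $f$ are analytic (Theorems \ref{thm:exist} and \ref{thm:reg}).
\item[(ii)] The solution is unique if $u_0$ is close in $L^\infty(\Omega)$ to a continuous function that vanishes on $\partial\Omega$ (Theorem \ref{thm:unique}). The size of $u_0$ is not restricted. The condition cannot be dropped (Theorem \ref{thm:nonunique}).
\item[(iii)] Under the same condition, and for analytic $a$ and $f$, a Galerkin scheme of degree $q$ converges at positive times with order $q+1-\alpha$, up to a logarithmic factor. Its $hp$ version has error $O(e^{-b\sqrt{\mathcal N}})$ with $\mathcal N$ temporal unknowns (Theorem \ref{thm:error}).
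\end{enumerate}
The proofs rest on the change of unknown $v=\omega^{-1}\partial_t^{1-\alpha}u$. Its inverse is
\begin{equation}\label{eq:M}
u=\M v:=k*(\omega v),\qquad \M v(t)=\int_0^1\mu(\theta)v(\theta t)\d\theta,\qquad\mu(\theta)=k(1-\theta)\omega(\theta),
\end{equation}
and $\mu$ is a probability density, the generalized arcsine law. So $u$ is an average of past values of $v$, and \eqref{eq:pde} becomes $(\M v)'-\omega\nabla\cdot(a(\M v)\nabla v)=f$. This equation has an energy identity and a maximum principle. A bound on $v$ makes the coefficient H\"older continuous in time with values in $L^\infty(\Omega)$, and then the \emph{elliptic} De Giorgi theorem suffices for regularity.

Several tools are borrowed. The energy identity is a weighted form of the identity used by Zacher \cite{Zacher08}. We freeze the coefficient in time, as in \cite{JQWZ}, use Morrey spaces in the manner of Auscher \cite{Auscher}, and obtain analyticity from Angenent's parameter trick \cite{Angenent}. Geometric meshes with growing degree go back, for parabolic problems, to Sch\"otzau and Schwab \cite{SS}.

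Section \ref{sec:reg} treats existence, regularity and uniqueness, Section \ref{sec:scheme} the scheme, and Section \ref{sec:non} the counterexample. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, $\|\cdot\|_\infty$ for the supremum norm, and $a(u)$ for $a(x,t,u(x,t))$. For a weight $\psi$, set $L^2_\psi(X)=L^2((0,T),\psi\d t;X)$. Functions on $\Omega$ are extended by zero. Constants $c$ depend only on $\alpha$, $\Omega$ and the ellipticity bounds $a_0,a_1$. Constants $C$ may also depend on $T$, $a$, $f$ and $u_0$, but not on the time discretization.

\section{Well-posedness and solution regularity}\label{sec:reg}
\begin{assumption}\label{ass:1}
$u_0\in L^\infty(\Omega)$ and $f/\omega\in L^\infty(\Omega\times(0,T))$. The coefficient is measurable, $0<a_0\le a\le a_1$, and
\[
|a(x,t,y)-a(x,s,y')|\le L\big(|y-y'|+|\log(t/s)|\big),\qquad s,t\in(0,T],\quad y,y'\in\mathbb R.
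\]
\end{assumption}
We call $u$ a \emph{weak solution} if $u=\M v$ for some $v\in L^2_\omega(H^1_0)$ and
\begin{equation}\label{eq:weak}
u(t)=u_0+\int_0^t\big(\omega\nabla\cdot(a(u)\nabla v)+f\big)\d s\quad\text{in }H^{-1}(\Omega),\ \text{for a.e. }t.
\end{equation}
Two properties of $\M$ are used throughout:
\begin{align}
\int_0^ts^{p-1}\|\M e\|_X^2\d s&\le c\int_0^ts^{p-1}\|e\|_X^2\d s,&&0\le p\le\tfrac32\alpha,\label{eq:hardy}\\
\|\M e(t)-\M e(s)\|_\infty&\le c\Big(\frac{t-s}t\Big)^{1-\alpha}\|e\|_\infty,&&t/2\le s\le t.\label{eq:holder}
\end{align}
The first follows from Minkowski's inequality, since $\int_0^1\mu(\theta)\theta^{-p/2}\d\theta\le c$. For the second, the two averaging kernels have mass one, so their $L^1$ distance is $2\int_s^tk(t-\xi)\omega(\xi)\d\xi$.

\subsection{Energy identity and global existence}
To a function $e$ with values in $L^2(\Omega)$ we associate
\[
y=\M e,\qquad H=\M(\|e\|^2),\qquad\gamma(t)=\int_0^tK(t-s)\omega(s)\|e(t)-e(s)\|^2\d s .
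\]
Jensen's inequality gives $\|y\|^2\le H$. Suppose that $e$ is bounded and locally piecewise $C^1$ on $(0,T]$. Apply the formula $(k*\varphi)'(t)=k(t)\varphi(t)+\int_0^tK(t-s)(\varphi(t)-\varphi(s))\d s$ to $\varphi=\omega e$, and subtract $e(t)(k*\omega)'(t)=0$. Doing the same for $\|e\|^2$, we get, away from the break points,
\begin{equation}\label{eq:point}
y'(t)=\int_0^tK(t-s)\omega(s)\big(e(t)-e(s)\big)\d s,\qquad 2(y',e)=H'+\gamma .
\end{equation}
Both $y$ and $H$ are continuous across the break points. The identity extends to the energy class.

\begin{lemma}\label{lem:energy}
Let $e\in L^2_\omega(H^1_0)$ and $\M e=y_0+\int_0^tG\d s$, where $y_0\in L^2(\Omega)$ and $G\in L^2_{1/\omega}(H^{-1})$. Then
\[
H(t)+\int_0^t\gamma\d s=\|y_0\|^2+2\int_0^t\langle G,e\rangle\d s,\qquad0<t\le T.
\]
\end{lemma}
\begin{proof}
As a function of $t^\alpha$, $y$ belongs to $L^2(H^1_0)\cap H^1(H^{-1})$, by \eqref{eq:hardy}. Hence $y\in C([0,T];L^2)$ and $y(0)=y_0$. Let $\varphi_\epsilon\in C_c^\infty(1-\epsilon,1)$ be a probability density, put $e_\epsilon(t)=\int\varphi_\epsilon(\theta)e(\theta t)\d\theta$, and define $y_\epsilon$ likewise. Then $y_\epsilon=\M e_\epsilon$. As $t\to0$, we have $y_\epsilon(t)\to y_0$ and $ty_\epsilon'(t)\to0$ in $L^2(\Omega)$. Since $\omega e_\epsilon=(\omega*y_\epsilon)'$,
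\[
e_\epsilon(t)=\int_0^1(1-\theta)^{\alpha-1}\big(\alpha y_\epsilon(\theta t)+\theta t\,y_\epsilon'(\theta t)\big)\d\theta\to y_0\qquad\text{as }t\to0.
\]
So \eqref{eq:point} can be integrated from $0$, and the identity holds for $e_\epsilon$. As $\epsilon\to0$, we have $e_\epsilon\to e$ in $L^2_\omega(H^1_0)$ and $y_\epsilon'\to G$ in $L^2_{1/\omega}(H^{-1})$. The identity for $e_\epsilon-e_{\epsilon'}$ shows that $e_\epsilon$ is also Cauchy in the norm $(H(t)+\int_0^t\gamma)^{1/2}$. We can therefore pass to the limit.
\end{proof}

\begin{theorem}\label{thm:exist}
Under Assumption \ref{ass:1}, problem \eqref{eq:pde} has a weak solution, and every weak solution satisfies
\begin{equation}\label{eq:max}
\|u\|_{L^\infty(\Omega\times(0,t))}\le\|v\|_{L^\infty(\Omega\times(0,t))}\le\|u_0\|_\infty+c_\alpha t^\alpha\|f/\omega\|_\infty,
\end{equation}
where $c_\alpha$ depends only on $\alpha$. The same holds for any measurable coefficient $a(x,t)\in[a_0,a_1]$, and in this linear case the solution is unique.
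\end{theorem}
\begin{proof}
Let $s_n=n\tau$ and $I_n=(s_{n-1},s_n]$, with $T/\tau\in\mathbb N$. We seek $V$ equal to $V_n\in H^1_0(\Omega)$ on $I_n$ such that, with $U=\M V$ and $U(s_0)=V_0=u_0$,
\begin{equation}\label{eq:dg0}
U(s_n)-U(s_{n-1})=\int_{I_n}\big(\omega\nabla\cdot(a(x,t,U(s_{n-1}))\nabla V_n)+f\big)\d t .
\end{equation}
The left side equals $\sum_{j<n}d_{nj}(V_n-V_j)$. Here $d_{10}=1$, while for $n\ge2$ we have $d_{n0}=0$ and
\[
d_{nj}=\int_{I_j}\big(k(s_{n-1}-s)-k(s_n-s)\big)\omega(s)\d s\ge\tau K(s_n)\int_{I_j}\omega\d s,\qquad1\le j<n.
\]
So \eqref{eq:dg0} is a coercive linear elliptic problem for $V_n$. The terms with $j\le n/2$ give $\sum_jd_{nj}(s_n^\alpha-s_j^\alpha)\ge c_\alpha^{-1}\int_{I_n}\omega$. The elliptic maximum principle and induction now yield $\|V_n\|_\infty\le\|u_0\|_\infty+c_\alpha s_n^\alpha\|f/\omega\|_\infty$.

Next, test \eqref{eq:dg0} with $V_n$ and use $2(V_n-V_j,V_n)\ge\|V_n\|^2-\|V_j\|^2$. The resulting terms are increments of $\M(\|V\|^2)$ and telescope, so $V$ is bounded in $L^2_\omega(H^1_0)$. By \eqref{eq:hardy} and \eqref{eq:holder}, the functions $U$ are precompact in $L^2(\Omega\times(0,T))$. Along a subsequence $\tau\to0$, $V$ converges weakly to some $v$, while $U$ and its lagged version converge a.e.\ to $\M v$. Summing \eqref{eq:dg0} over $n$ and passing to the limit gives \eqref{eq:weak} and \eqref{eq:max}.

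No time regularity of $a$ was used, so this covers the linear case. There, Lemma \ref{lem:energy} applied to a difference of solutions gives uniqueness. Finally, any weak solution of \eqref{eq:pde} is the unique solution of the linear problem with coefficient $a(u)$, so it satisfies \eqref{eq:max}.
\end{proof}
From now on $M$ denotes the right side of \eqref{eq:max} at $t=T$.

\subsection{Pointwise-in-time regularity}
For $r,R>0$ and an exponent $\nu\in(0,\frac12]$ fixed in the next lemma, set
\[
N_r(F)=\sup_{x\in\mathbb R^d}\Big(r^{-d}\int_{B_r(x)}|F|^2\Big)^{1/2},\qquad[F]_R=\sup_{0<r\le R}(r/R)^{1-\nu}N_r(F).
\]
A covering argument shows that, for $r\le R$,
\begin{equation}\label{eq:scales}
N_R(F)\le cN_r(F),\qquad[F]_R\le c[F]_r,\qquad[F]_r\le(R/r)^{1-\nu}[F]_R .
\end{equation}
In the next two lemmas $A=-\nabla\cdot(a_*\nabla)$ has Dirichlet conditions and a measurable coefficient $a_*(x)\in[a_0,a_1]$. The data may be complex valued. We fix $\theta_0\in(\frac\pi2,\pi)$ with $\alpha\theta_0<\frac\pi2$.

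\begin{lemma}\label{lem:morrey}
There is $\nu\in(0,\frac12]$, depending only on $\Omega,a_0,a_1$, such that the following hold for $\phi\in H^1_0(\Omega)$ and $R>0$.
\begin{enumerate}
\item[\rm(i)] $\|F\phi\|\le c\big(R[F]_R\|\nabla\phi\|+N_R(F)\|\phi\|\big)$.
\item[\rm(ii)] If $A\phi=g+\nabla\cdot F$, then $[\nabla\phi]_R+R^{-1}\|\phi\|_\infty\le c\big([F]_R+RN_R(g)+N_R(\nabla\phi)+R^{-1}N_R(\phi)\big)$.
\item[\rm(iii)] If $(\zeta+A)\phi=g+\nabla\cdot F$, where $|\arg\zeta|\le\alpha\theta_0$ and $r_\zeta:=|\zeta|^{-1/2}\le R$, then
\[
[\nabla\phi]_R\le c\big([F]_R+r_\zeta\|g\|_\infty\big),\qquad\|\phi\|_\infty\le c\big(r_\zeta^\nu R^{1-\nu}[F]_R+r_\zeta^2\|g\|_\infty\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Tile $\mathbb R^d$ by cubes $Q$ of diameter $R$, and let $\phi_Q$ be the mean of $\phi$ on $Q$. For $x\in Q$,
\[
|\phi(x)-\phi_Q|^2\le c\Big(\int_Q|x-z|^{1-d}|\nabla\phi(z)|\d z\Big)^2\le cR^\nu\int_Q|x-z|^{2-d-\nu}|\nabla\phi(z)|^2\d z.
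\]
Summation over dyadic shells gives $\int_Q|x-z|^{2-d-\nu}|F(x)|^2\d x\le cR^{2-\nu}[F]_R^2$. Also $\int_Q|F\phi_Q|^2\le cN_R(F)^2\int_Q|\phi|^2$. Now sum over $Q$.

(ii) We use the De Giorgi--Nash estimate, up to a Lipschitz boundary, in its energy form \cite[Chapter 2]{Troianiello}. It gives $\nu_0>0$ such that, if $h\in H^1_0(\Omega)$ and $Ah=0$ in $\Omega\cap B_r$, then
\[
\int_{B_{r'}}|\nabla h|^2\le c(r'/r)^{d-2+2\nu_0}\int_{B_r}|\nabla h|^2
\]
for concentric balls with $r'<r$. Fix $\nu<\nu_0$. Take such an $h$ with $\phi-h\in H^1_0(\Omega\cap B_r)$, where $r\le R$. Since $d\le3$ and $\nu\le\frac12$,
\[
\int_{B_r}|\nabla(\phi-h)|^2\le c\int_{B_r}\big(|F|^2+r^2|g|^2\big)\le cr^d(R/r)^{2-2\nu}\big([F]_R+RN_R(g)\big)^2.
\]
Campanato's iteration lemma gives the bound on $[\nabla\phi]_R$, which is trivial if $d=1$. Morrey's Dirichlet growth theorem then gives $\|\phi\|_\infty\le c(R[\nabla\phi]_R+N_R(\phi))$. See \cite[Chapter III]{Giaquinta} for both tools.

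(iii) Let $r\ge r_\zeta$ and $\chi=\exp(-\epsilon|x-x_0|/r)$, with $\epsilon$ a small constant. Test with $\chi^2\bar\phi$ and take real parts. Since $\operatorname{Re}\zeta\ge|\zeta|\cos\alpha\theta_0$, the terms with $\nabla\chi$ are absorbed, and
\[
r_\zeta^{-1}N_r(\phi)+N_r(\nabla\phi)\le c\big(N_r(F)+r_\zeta\|g\|_\infty\big),\qquad r\ge r_\zeta.
\]
Apply (ii) at the scale $r_\zeta$, with $g-\zeta\phi$ in place of $g$. This gives $[\nabla\phi]_{r_\zeta}+r_\zeta^{-1}\|\phi\|_\infty\le c([F]_{r_\zeta}+r_\zeta\|g\|_\infty)$. These two bounds and \eqref{eq:scales} prove (iii).
\end{proof}

Let $\beta=\min(\alpha/2,1-\alpha)$ and $\delta>0$. With suprema over $0<t\le\delta$ and $0<h\le t/2$, define
\begin{align*}
\|F\|_Z&=\sup t^{\alpha/2}\big([F(t)]_{t^{\alpha/2}}+(t/h)^\beta[F(t)-F(t-h)]_{t^{\alpha/2}}\big),&\|g\|_*&=\sup t^\alpha\|g(t)\|_\infty,\\
\|b\|_Y&=\sup\|b(t)\|_\infty+\sup(t/h)^\beta\|b(t)-b(t-h)\|_\infty,&\|W\|_{\mathcal W}&=\|W\|_\infty+\|\nabla W\|_Z.
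\end{align*}
The space $Y$ is a Banach algebra, $\|bF\|_Z\le c\|b\|_Y\|F\|_Z$, and $Z\subset L^2(0,\delta;L^2(\Omega))$. Elements of $\mathcal W$ take values in $H^1_0(\Omega)$.

\begin{lemma}\label{lem:linear}
There is a linear map $(g,F)\mapsto W=\mathcal S(g,F)$ with
\[
k*W+\int_0^tAW\d s=\int_0^t(g+\nabla\cdot F)\d s,\qquad\|W\|_{\mathcal W}\le c\big(\|g\|_*+\|F\|_Z\big),
\]
where $c$ is independent of $\delta$.
\end{lemma}
\begin{proof}
For $\ell\in\{-1,0,1\}$ let $E_\ell(s)=\frac1{2\pi i}\int e^{zs}z^\ell(z^\alpha+A)^{-1}\d z$. The contour consists of the rays $\arg z=\pm\theta_0$, $|z|\ge1/s$, and the arc joining them. Set $W=E_0*(g+\nabla\cdot F)$. The equation follows from the Laplace transform identity $k*E_0+AE_{-1}=I$.

Fix $t$ and $R=t^{\alpha/2}$. For $s\le t$ and time-independent $g,F$, Lemma \ref{lem:morrey}(iii) gives
\begin{align*}
[\nabla E_\ell(s)(g+\nabla\cdot F)]_R&\le cs^{-1-\ell}\big([F]_R+s^{\alpha/2}\|g\|_\infty\big),\\
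\|E_0(s)(g+\nabla\cdot F)\|_\infty&\le cs^{-1}\big(s^{\nu\alpha/2}R^{1-\nu}[F]_R+s^\alpha\|g\|_\infty\big).
\end{align*}
Normalize $\|g\|_*+\|F\|_Z=1$. By \eqref{eq:scales}, $[F(s)]_R\le cs^{-\alpha/2}$ for $s\le t$, and integration gives $\|W(t)\|_\infty\le c$. The kernel acting on $g$ is integrable. So this part of $\nabla W(t)$ is at most $ct^{-\alpha/2}$ in $[\cdot]_R$. Its increment from $t-h$ to $t$ is at most $c(h/t)^{\alpha/2}t^{-\alpha/2}$, as one sees by splitting the integral at $t-2h$.

For the part with $F$ we use the classical H\"older argument \cite[Section 4.3]{Lunardi}. With $\K_\ell=\nabla E_\ell\nabla\cdot$, this part is
\[
\K_{-1}(t)F(t)+\int_0^t\K_0(t-s)\big(F(s)-F(t)\big)\d s .
\]
For $s<t'$ and $t/2\le t'\le t$ we have $[F(s)-F(t')]_R\le c((t'-s)/t)^\beta s^{-\alpha/2}$. So the last display is at most $ct^{-\alpha/2}$. For $t'=t-h$ with $h\le t/4$, its increment from $t'$ to $t$ equals
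\begin{align*}
&\int_0^{t-2h}\big(\K_0(t-s)-\K_0(t'-s)\big)\big(F(s)-F(t')\big)\d s+\int_{t-2h}^t\K_0(t-s)\big(F(s)-F(t)\big)\d s\\
&-\int_{t-2h}^{t'}\K_0(t'-s)\big(F(s)-F(t')\big)\d s+\K_{-1}(2h)\big(F(t)-F(t')\big)+\big(\K_{-1}(t)-\K_{-1}(t')\big)F(t').
\end{align*}
Each term is at most $c(h/t)^\beta t^{-\alpha/2}$. For $h>t/4$ the increment bound follows from the bound on $\nabla W$ itself.
\end{proof}

Higher regularity requires more of $a$ and $f$, but nothing more of $u_0$.
\begin{assumption}\label{ass:2}
There is $\varrho\in(0,1)$ such that, with $\Sigma=\bigcup_{0<t\le T}\{z\in\mathbb C:|z-t|<\varrho t\}$, the functions $a(x,\cdot,\cdot)$ and $f(x,\cdot)/\omega$ extend holomorphically to $\Sigma\times\{y:\operatorname{dist}(y,[-M,M])<\varrho\}$ and to $\Sigma$, respectively. The extensions are bounded uniformly in $x$.
\end{assumption}
This covers every positive real analytic $a=a(u)$, after truncation outside $[-M-1,M+1]$.

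\begin{theorem}\label{thm:reg}
Let Assumption \ref{ass:1} hold, and let $u=\M v$ be any weak solution.
\begin{enumerate}
\item[\rm(i)] There is $C_0=C_0(\alpha,\Omega,a_0,a_1,L,M)$ such that, for $t/2\le s\le t\le T$ and $R=t^{\alpha/2}$,
\[
R[\nabla v(t)]_R\le C_0,\qquad R[\nabla v(t)-\nabla v(s)]_R\le C_0\Big(\frac{t-s}t\Big)^\beta .
\]
\item[\rm(ii)] If Assumption \ref{ass:2} also holds, then for all $\ell\ge0$ and $0<t\le T$,
\[
\|\partial_t^\ell u(t)\|_\infty+\|\partial_t^\ell v(t)\|_\infty+t^{\alpha/2}\|\nabla\partial_t^\ell v(t)\|\le C^{\ell+1}\ell!\,t^{-\ell}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
We restart the equation shortly before $t$. Let $\sigma>0$ be small, $t_0=t/(1+\sigma)$ and $\delta=\sigma t_0$. For $0<s\le\delta$ put
\[
W(s)=\frac{(\omega v)(t_0+s)}{\omega(t_0)},\qquad u^-(s)=\int_0^{t_0}k(t_0+s-\xi)(\omega v)(\xi)\d\xi,\qquad g(s)=\frac{f(t_0+s)-\partial_su^-(s)}{\omega(t_0)}.
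\]
Then $u(t_0+s)=u^-(s)+\omega(t_0)(k*W)(s)$. The function $u^-$ is holomorphic for $\operatorname{Re}s>0$, with $u^-(0)=u(t_0)$. By \eqref{eq:max},
\begin{equation}\label{eq:past}
\|\partial_su^-(s)\|_\infty\le cM\omega(t_0)|s|^{-\alpha},\qquad|\arg s|\le\pi/4,\quad|s|\le t_0 .
\end{equation}
In particular $\|g\|_*\le cM$. Let $a_*=a(x,t_0,u(x,t_0))$, and let $b(s)$ be the difference between $a(u)$ at time $t_0+s$ and $a_*$. By \eqref{eq:weak}, $W$ satisfies the equation of Lemma \ref{lem:linear} with $F=b\nabla W$.

(i) By \eqref{eq:holder}, $\|b\|_Y\le cL(1+M)\sigma^{1-\alpha}$. For small $\sigma$, the linear equation $\widetilde W=\mathcal S(g,b\nabla\widetilde W)$ therefore has a solution with $\|\widetilde W\|_{\mathcal W}\le cM$. The function $\omega(t_0)(W-\widetilde W)(\cdot-t_0)/\omega$, extended by zero to $(0,t_0)$, solves the linear problem with coefficient $a(u)$ and zero data. By Theorem \ref{thm:exist} it vanishes, so $\|W\|_{\mathcal W}\le cM$. In view of \eqref{eq:scales}, this gives the first bound, and the second one for $t-s\le\delta/2$. For larger $t-s$ the second bound follows from the first.

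(ii) For complex $\lambda$ with $|\lambda-1|<\sigma$, consider the equation
\begin{equation}\label{eq:lambda}
W_\lambda=\mathcal S\big(\lambda^\alpha g(\lambda\,\cdot),\,b_\lambda(W_\lambda)\nabla W_\lambda\big),
\end{equation}
where
\[
b_\lambda(w)(s)=\lambda^\alpha a\big(x,t_0+\lambda s,\,u^-(\lambda s)+\lambda^{1-\alpha}\omega(t_0)(k*w)(s)\big)-a_* .
\]
By \eqref{eq:past} and Assumption \ref{ass:2}, $\|g(\lambda\,\cdot)\|_*\le C$ uniformly in small $\sigma$. Moreover,
\[
\|\lambda s/t_0\|_Y\le c\sigma,\qquad\|u^-(\lambda\,\cdot)-u(t_0)\|_Y\le cM\sigma^{1-\alpha},\qquad\|\omega(t_0)k*w\|_Y\le c\sigma^{1-\alpha}\|w\|_\infty .
\]
Expand $a$ in a power series about $(t_0,u(x,t_0))$. By Cauchy's estimates, the series converges in $Y$ for $w$ in any fixed ball of $\mathcal W$, once $\sigma$ is small. On that ball $b_\lambda(w)$ is holomorphic in $(\lambda,w)$. Its norm in $Y$ and its Lipschitz constant in $w$ are at most $C\sigma^{1-\alpha}$.

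Choose the ball large, and then $\sigma$ small, both independently of $t$. The right side of \eqref{eq:lambda} is then a contraction of the ball, so the fixed point $W_\lambda$ is holomorphic in $\lambda$. For real $\lambda\le1$, scaling and the proof of (i) show that $W(\lambda\,\cdot)$ is a fixed point in the same ball. Hence $W_\lambda(\delta)=W(\lambda\delta)$ for these $\lambda$.

Thus $v|_{(t-\sigma\delta,t]}$ extends holomorphically to the disc of radius $\sigma\delta$ about $t$, and there $\|v\|_\infty+t^{\alpha/2}\|\nabla v\|\le C$. Since $t$ is arbitrary, $v$ is analytic, and Cauchy's estimates give the bounds on $v$. Those on $u$ follow from $t^\ell\partial_t^\ell u=\M(t^\ell\partial_t^\ell v)$.
\end{proof}

\subsection{Stability and uniqueness}
We measure the jumps of the initial value, including its mismatch with the boundary condition, by
\[
{\rm j}(u_0)=\inf\{\|u_0-\tilde u_0\|_\infty:\tilde u_0\in C_c^\infty(\Omega)\}.
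\]
This number is zero for every $u_0\in C(\overline\Omega)$ that vanishes on $\partial\Omega$. Assumption \ref{ass:1} is in force throughout this subsection.

\begin{lemma}\label{lem:form}
For each $\eta>0$ there is $\epsilon_0=\epsilon_0(\eta,\alpha,\Omega,a_0,a_1,L,M)>0$ with the following property. If ${\rm j}(u_0)<\epsilon_0$, then there are $t_*\in(0,T]$ and $\Lambda\ge1$ such that every weak solution satisfies
\[
\|\phi\nabla v(t)\|^2\le\eta\big(\|\nabla\phi\|^2+\Lambda t^{-\alpha}\|\phi\|^2\big),\qquad\phi\in H^1_0(\Omega),\quad0<t\le T,
\]
and for $t\le t_*$ this holds with $\Lambda$ replaced by $1$.
\end{lemma}
\begin{proof}
Let $R=t^{\alpha/2}$ and $0<\vartheta<1$. Lemma \ref{lem:morrey}(i) at the scale $\vartheta R$, \eqref{eq:scales} and Theorem \ref{thm:reg}(i) give
\[
\|\phi\nabla v(t)\|\le cC_0\vartheta^\nu\|\nabla\phi\|+c\vartheta^{-d/2}N_R(\nabla v(t))\|\phi\|.
\]
Fix $\vartheta$ small. Since $RN_R(\nabla v(t))\le C_0$, the first claim follows. It remains to make $RN_R(\nabla v(t))$ small for small $t$.

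Take $\tilde u_0\in C_c^\infty(\Omega)$ with $\|u_0-\tilde u_0\|_\infty<\epsilon_0$, and let $\chi=\exp(-|x-x_0|/(\ell R))$ with $\ell\ge1$. Lemma \ref{lem:energy} for $e=\chi(v-\tilde u_0)$ and Young's inequality give
\[
H(t)+a_0\int_0^t\omega\|\chi\nabla v\|^2\d s\le\frac c{\ell^2R^2}\int_0^t\omega\|e\|^2\d s+c(\ell R)^d\big(\epsilon_0^2+Ct^\alpha\big),
\]
where $C$ depends on $\tilde u_0$. Now $\int_0^t\omega\|e\|^2\le H(t)/k(t)=cR^2H(t)$. So the first term on the right is absorbed if $\ell$ is a large constant. For $0<h<\frac12$ there is therefore $s\in((1-h)t,t)$ with $R^{2-d}\|\chi\nabla v(s)\|^2\le ch^{-1}(\epsilon_0^2+Ct^\alpha)$. By Theorem \ref{thm:reg}(i),
\[
RN_R(\nabla v(t))\le ch^{-1/2}\big(\epsilon_0^2+Ct^\alpha\big)^{1/2}+C_0h^\beta .
\]
Choose first $h$, then $\epsilon_0$, and then $t_*$ small.
\end{proof}

The next lemma serves both for uniqueness and for the error analysis. Let $J\in\mathbb N\cup\{\infty\}$, $m\in\mathbb N$, and
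\begin{equation}\label{eq:mesh}
T_j=2^{-j}T,\qquad t_1=T_J,\qquad\Delta_j=(T_{j+1},T_j)\quad(0\le j<J),
\end{equation}
with $t_1=0$ if $J=\infty$. Divide each $\Delta_j$ into $m$ equal \emph{steps}. A bar with index $j$ denotes the mean over $\Delta_j$. Given a weak solution $u=\M v$ and functions $e,\rho\in L^2_\omega(H^1_0)$, put
\[
\hat v=v-\rho+e,\qquad\hat u=\M\hat v,\qquad\Phi=a(\hat u)\nabla\hat v-a(u)\nabla v .
\]
Let $y,H,\gamma$ be associated with $e$. For $\kappa>0$ and a further function $g$, set
\begin{gather*}
\D(t)=\int_0^ts^\kappa\big(\omega\|\nabla e\|^2+\gamma\big)\d s,\qquad\X(t)=\int_0^ts^{\kappa-1}\|e\|^2\d s,\\
\Res=\D(t_1)+\X(t_1)+\int_0^Ts^{\kappa-1}\big(\|\rho\|^2+s^\alpha\|\nabla\rho\|^2\big)\d s+\int_{t_1}^Ts^{\kappa-1}\|g\|^2\d s .
\end{gather*}

\begin{lemma}\label{lem:stab}
There are $\kappa=\kappa(\alpha,\Omega,a_0,a_1)\in(0,\alpha/2]$ and $\epsilon_0=\epsilon_0(\alpha,\Omega,a_0,a_1,L,M)>0$ such that, if ${\rm j}(u_0)<\epsilon_0$, the following holds for all sufficiently large $J$ and $m$. Suppose that $\D(T)+\X(T)<\infty$, and that for every step $I=(s',s'')$ and every $j<J$,
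\begin{gather}
H(s'')-H(s')+\int_I\big(\gamma+2\omega(\Phi,\nabla e)\big)\d s=2\int_Is^{-1}(g,e)\d s,\label{eq:h1}\\
\|\bar y_j\|^2\le\|\overline{\M\rho}_j\|\,\|\bar y_j\|+\|\nabla\bar y_j\|\int_0^{T_j}\omega\|\Phi\|\d s.\label{eq:h2}
\end{gather}
Then $t^\kappa H(t)\le C\Res$ for $0<t\le T$.
\end{lemma}
\begin{proof}
The constants $c$ below do not depend on $\kappa\in(0,\alpha/2]$. We use Lemma \ref{lem:form} with $\eta$ to be chosen. Let $T_*$ be the largest $T_j\le t_*$, and take $J$ so large that $t_1<T_*$.

\emph{Step 1: two inequalities for $e$.} Since $\alpha/2<1/2$, the fractional Hardy inequality \cite[Section 1.4.4]{Grisvard} holds on any interval $I$ without boundary conditions:
\[
\int_I\frac{\|e\|^2}{\operatorname{dist}(s,\partial I)^\alpha}\d s\le c\iint_{I\times I}\frac{\|e(s)-e(s')\|^2}{|s-s'|^{1+\alpha}}\d s\d s'+c|I|^{-\alpha}\int_I\|e\|^2\d s.
\]
With $I=(t/2,t)$ it gives $H(t)\le c\int_{t/2}^t\gamma\d s+ct^{-\alpha}\int_0^ts^{\alpha-1}\|e\|^2\d s$. Consequently
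\begin{equation}\label{eq:trace}
t^\kappa H(t)+\sum_{T_j\le t}T_j^\kappa H(T_j)\le c\big(\D(t)+\X(t)\big).
\end{equation}
Next, $k(s)=sK(s)/\alpha$ and Jensen's inequality give $\|e(t)-y(t)\|^2\le t\gamma(t)/\alpha$. Also $\int_{\Delta_j}\|e-\bar e_j\|^2\le cT_j\int_{\Delta_j}\gamma$. Hence
\begin{equation}\label{eq:poinc}
\int_{\Delta_j}s^{-1}\|e\|^2\d s\le c\|\bar y_j\|^2+c\int_{\Delta_j}\gamma\d s.
\end{equation}

\emph{Step 2: small times.} In this step $\D$ and $\X$ are evaluated at $T_*$. Write $\Phi=a(\hat u)\nabla e+F$, where $F=(a(\hat u)-a(u))\nabla v-a(\hat u)\nabla\rho$. Since $\hat u-u=\M(e-\rho)$, Lemma \ref{lem:form} and \eqref{eq:hardy} give
\begin{equation}\label{eq:F}
\int_0^{T_*}s^\kappa\omega\|F\|^2\d s\le cL^2\eta(\D+\X)+C\Res .
\end{equation}
By \eqref{eq:h2} and the inequalities of Young and Cauchy--Schwarz,
\[
\|\bar y_j\|^2\le c\int_{\Delta_j}\big(s^{-1}\|\M\rho\|^2+\omega\|\nabla y\|^2\big)\d s+cT_j^{-3\alpha/4}\int_0^{T_j}s^{3\alpha/4}\omega\|\Phi\|^2\d s.
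\]
Insert this into \eqref{eq:poinc}, multiply by $T_j^\kappa$, and sum over $t_1<T_j\le T_*$. We have $\sum_{T_j\ge s}T_j^{\kappa-3\alpha/4}\le cs^{\kappa-3\alpha/4}$, so \eqref{eq:hardy} and \eqref{eq:F} give $\X\le c\D+cL^2\eta(\D+\X)+C\Res$. For small $L^2\eta$,
\begin{equation}\label{eq:X}
\X\le c\D+C\Res .
\end{equation}
On the other hand, \eqref{eq:h1} implies, on every step,
\begin{equation}\label{eq:step}
H(s'')-H(s')+\int_I\big(\gamma+a_0\omega\|\nabla e\|^2\big)\d s\le\int_I\big(a_0^{-1}\omega\|F\|^2+2s^{-1}\|g\|\,\|e\|\big)\d s .
\end{equation}
Multiply by $T_j^\kappa$ for the steps in $\Delta_j$, and sum by parts up to $T_*$. Note that $T_{j-1}^\kappa-T_j^\kappa\le\kappa T_j^\kappa$, and that $t_1^\kappa H(t_1)\le c\Res$ by \eqref{eq:trace}. From \eqref{eq:trace} and \eqref{eq:F} we get
\[
\D\le c(\kappa+L^2\eta)(\D+\X)+c(\Res\X)^{1/2}+C\Res .
\]
Now fix $\kappa$ and $\eta$ small. With \eqref{eq:X} and \eqref{eq:trace}, we obtain $\D(T_*)+\X(T_*)+H(T_*)\le C\Res$.

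\emph{Step 3: later times.} Let $t>T_*$ be an endpoint of a step. Split $e$ at $T_*$ and apply \eqref{eq:hardy} to each part. This gives
\[
\int_{T_*}^t\omega\|\nabla y\|^2\d s\le c\int_{T_*}^t\omega\|\nabla e\|^2\d s+C\D(T_*).
\]
Sum \eqref{eq:step} from $T_*$ to $t$. Use Lemma \ref{lem:form} and $\|y\|^2\le H$ for the term with $F$, and Poincar\'e's inequality for the term with $g$. Since $L^2\eta$ is small,
\[
H(t)+\int_{T_*}^t\big(\gamma+\omega\|\nabla e\|^2\big)\d s\le C\Res+C\int_{T_*}^tH\d s .
\]
By Fubini's theorem and the monotonicity of $k$, each step satisfies $\int_IH\le|I|\big(H(s')+H(s'')/(1-\alpha)\big)$. As $|I|\le T/m$, the discrete Gr\"onwall inequality applies for large $m$, and it gives $\D(T)\le C\Res$. Poincar\'e's inequality then gives $\X(T)\le C\Res$, and \eqref{eq:trace} finishes the proof.
\end{proof}
From now on $\kappa$ and $\epsilon_0$ are the constants of Lemma \ref{lem:stab}.

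\begin{theorem}\label{thm:unique}
If Assumption \ref{ass:1} holds and ${\rm j}(u_0)<\epsilon_0$, then problem \eqref{eq:pde} has exactly one weak solution.
\end{theorem}
\begin{proof}
Let $\M v$ and $\M\hat v$ be weak solutions. Take $e=\hat v-v$, $\rho=0$, $g=0$ and $J=\infty$, so that $\Res=0$. By \eqref{eq:weak}, $y=\int_0^t\omega\nabla\cdot\Phi\d s$. Lemma \ref{lem:energy} gives \eqref{eq:h1} and $\D(T)<\infty$, and \eqref{eq:max} gives $\X(T)<\infty$. Averaging the formula for $y$ over $\Delta_j$ and testing with $\bar y_j$ gives \eqref{eq:h2}. By Lemma \ref{lem:stab}, $H=0$.
\end{proof}

\section{High-order time stepping scheme and error analysis}\label{sec:scheme}
\subsection{The scheme}
We use the mesh \eqref{eq:mesh} with $J<\infty$, and a degree $q\ge1$. Let $S$ be a closed subspace of $H^1_0(\Omega)$, and let $\Pi$ be the $L^2(\Omega)$-orthogonal projection onto its closure. We assume that $\Pi$ maps $H^1_0(\Omega)$ boundedly into $S$, and we let $C$ depend on this bound. The choice $S=H^1_0(\Omega)$, $\Pi=I$ gives a time semidiscrete scheme. Finite element spaces on quasi-uniform meshes give fully discrete schemes.

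Let $\mathbb V$ consist of the functions $\phi:(0,T]\to S$ that equal a constant $\phi_1$ on $(0,t_1]$ and are polynomials of degree at most $q$ on each step. No continuity is imposed. The scheme is to find $V\in\mathbb V$ such that, with $U=\M V$,
\begin{equation}\label{eq:scheme}
(V_1-u_0,\phi_1)+\int_0^T\big((U',\phi)+\omega(a(U)\nabla V,\nabla\phi)-(f,\phi)\big)\d t=0\qquad\text{for all }\phi\in\mathbb V .
\end{equation}
The approximation $U$ of $u$ is continuous in time. Since $\M$ is causal, \eqref{eq:scheme} is solved step by step, and each step is a system of $q+1$ elliptic equations. There are $\mathcal N=1+mJ(q+1)$ temporal unknowns.

\begin{theorem}\label{thm:solv}
Under Assumption \ref{ass:1}, the scheme \eqref{eq:scheme} has a solution for all $J$, $m$ and $q$. With $H$ and $\gamma$ associated with $V$, every solution satisfies, at each mesh point $t>0$,
\[
H(t)+\|V_1-u_0\|^2+\int_0^t\big(\gamma+2\omega(a(U)\nabla V,\nabla V)\big)\d s=\|u_0\|^2+2\int_0^t(f,V)\d s .
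\]
\end{theorem}
\begin{proof}
For the identity, test with $V1_{(0,t]}$ and use \eqref{eq:point}. Now replace $a(U)$ by $a(z)$, for a given $z\in L^2(\Omega\times(0,T))$. The same computation shows that the resulting linear problem is coercive on $\mathbb V$. So it has a unique solution $V_z$, bounded in $L^2_\omega(H^1_0)$ independently of $z$. The map $z\mapsto\M V_z$ is continuous by dominated convergence. Its range is precompact in $L^2(\Omega\times(0,T))$, because $\mathbb V$ has finitely many temporal basis functions. Schauder's theorem gives a fixed point.
\end{proof}

\subsection{Error analysis}
The spatial discretization enters only through the projection error
\[
E_S^2=\int_0^Tt^{\kappa-1}\big(\|v-\Pi v\|^2+t^\alpha\|\nabla(v-\Pi v)\|^2\big)\d t,
\]
which is finite by Theorem \ref{thm:reg} and vanishes for the semidiscrete scheme.

\begin{theorem}\label{thm:error}
Let Assumptions \ref{ass:1} and \ref{ass:2} hold, and let ${\rm j}(u_0)<\epsilon_0$. There are constants $J_0,m_0,C_1,C$ such that, for all $J\ge J_0$, $m\ge m_0$ and $q\ge1$, every solution of \eqref{eq:scheme} satisfies
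\[
t^{\kappa/2}\|\Pi u(t)-U(t)\|\le C\Big(2^{-\kappa J/2}+m^\alpha\Big(\frac{C_1}m\Big)^{q+1}+E_S\Big),\qquad0<t\le T.
\]
In particular, the semidiscrete scheme has the following rates.
\begin{enumerate}
\item[\rm(i)] For fixed $q$ and $J=\lceil2(q+1)\kappa^{-1}\log_2m\rceil$, there are $O(m\log m)$ steps, and $t^{\kappa/2}\|u(t)-U(t)\|=O(m^{-(q+1-\alpha)})$.
\item[\rm(ii)] For fixed $m\ge\max(m_0,2C_1)$ and $J=q$, there is $b>0$ with $t^{\kappa/2}\|u(t)-U(t)\|=O(e^{-b\sqrt{\mathcal N}})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathcal Iv$ equal $v(t_1)$ on $(0,t_1]$. On each step, let it interpolate $v$ at $q+1$ points that include both endpoints. Put
\[
\rho_0=v-\mathcal Iv,\qquad\rho=v-\Pi\mathcal Iv,\qquad e=V-\Pi\mathcal Iv\in\mathbb V,\qquad g=t(\M\rho_0)' .
\]
In the notation of Lemma \ref{lem:stab} we then have $\hat v=V$ and $U-u=y-\M\rho$. Clearly $\D(T)+\X(T)<\infty$.

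We check the two hypotheses of that lemma. The exact solution also satisfies \eqref{eq:scheme}, without the first term. Subtract the two equations and test with $e1_I$. Since $e$ takes values in $S$ and $\Pi\rho=\Pi\rho_0$, the identity \eqref{eq:point} gives \eqref{eq:h1}. Next, let $\psi_j$ equal $1$ on $(0,T_{j+1}]$, decrease linearly to $0$ on $\Delta_j$, and vanish afterwards. Then $\psi_j\bar y_j\in\mathbb V$, because $q\ge1$. Testing with it and integrating by parts in time gives
\[
(\bar U_j-\bar u_j,\bar y_j)=-\int_0^{T_j}\psi_j\omega(\Phi,\nabla\bar y_j)\d s,
\]
which implies \eqref{eq:h2}.

It remains to bound $\Res$. On $(0,t_1]$ the function $e$ is constant. Theorems \ref{thm:solv} and \ref{thm:reg} give $\|e\|^2+t_1^\alpha\|\nabla e\|^2\le C$ there, so $\D(t_1)+\X(t_1)\le Ct_1^\kappa$. By Theorem \ref{thm:reg}(ii),
\begin{equation}\label{eq:rho1}
\|\rho_0(s)\|\le C\min\big(1,(t_1-s)/s\big),\qquad s^{\alpha/2}\|\nabla\rho_0(s)\|\le C,\qquad s\le t_1 .
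\end{equation}
A step starting at $s'$ has length between $s'/(2m)$ and $s'/m$. The Lagrange remainder formula, Rolle's theorem and Theorem \ref{thm:reg}(ii) therefore give, for a suitable $C_1$,
\begin{equation}\label{eq:rho2}
\|\rho_0(s)\|+s^{\alpha/2}\|\nabla\rho_0(s)\|+\frac sm\|\rho_0'(s)\|\le\varepsilon:=(C_1/m)^{q+1},\qquad s>t_1 .
\end{equation}
The function $\rho_0$ is continuous and vanishes at $t_1$. Apply the formula for $y'$ in \eqref{eq:point} separately to $\rho_01_{(0,t_1]}$ and $\rho_01_{(t_1,T]}$. For $t>t_1$, \eqref{eq:rho1} and \eqref{eq:rho2} yield
\begin{align*}
\|g(t)\|&\le Ct\int_0^{t_1}K(t-s)\omega(s)\min\Big(1,\frac{t_1-s}s\Big)\d s+C\varepsilon t\int_0^tK(t-s)\omega(s)\min\Big(1,\frac{m(t-s)}t\Big)\d s\\
&\le C\big((t_1/t)^\alpha+m^\alpha\varepsilon\big).
\end{align*}
Since $\rho=(v-\Pi v)+\Pi\rho_0$, we conclude that $\Res\le C(t_1^\kappa+m^{2\alpha}\varepsilon^2+E_S^2)$.

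Finally, $\Pi u-U=\Pi\M\rho_0-y$. We have $\|\M\rho_0(t)\|\le C\min(1,t_1/t)^\alpha+\varepsilon$ by \eqref{eq:rho1} and \eqref{eq:rho2}, and $t^\kappa\|y(t)\|^2\le C\Res$ by Lemma \ref{lem:stab}. This proves the estimate. Statements (i) and (ii) follow from it; in (ii), $\mathcal N$ is comparable to $q^2$.
\end{proof}

\begin{remark}
The condition on ${\rm j}(u_0)$ is used only to control $(a(\hat u)-a(u))\nabla v$. If $a=a(x,t)$, this term is absent, and Theorem \ref{thm:error} holds for every $u_0\in L^\infty(\Omega)$.
\end{remark}

\section{Nonuniqueness for large jumps}\label{sec:non}
For $\alpha=1$, Lipschitz dependence of $a$ on $u$ gives uniqueness for all initial values, by an $L^1$ argument \cite{Artola}. For $\alpha<1$ this fails. A thin moving layer of low diffusivity makes $v$ jump across the layer, but it leaves the average $u$ nearly continuous. So the layer shifts $u$ in one direction throughout its width, and this shift can itself switch the layer on.

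\begin{theorem}\label{thm:nonunique}
Let $\alpha\in(0,1)$, $\Omega=(0,1)$ and $f=0$. Let $u_0\in C^\infty([0,1])$ equal $1$ on $[0,\frac12]$ and vanish near $x=1$. There are $T>0$ and a coefficient $a$, smooth for $t>0$ and satisfying Assumption \ref{ass:1}, for which problem \eqref{eq:pde} has two different weak solutions.
\end{theorem}
\begin{proof}
\emph{Step 1: two profiles.} Put $\xi=xt^{-\alpha/2}$. For a profile $P$ on $[0,\infty)$ we have $\M[P(\xi)]=Q(\xi)$, where $Q(\xi)=\int_0^1\mu(\theta)P(\xi\theta^{-\alpha/2})\d\theta$. For rapidly decaying $P$, the equation $\partial_tQ=\omega\,\partial_x(b(\xi)\partial_xP)$ is equivalent to
\begin{equation}\label{eq:profile}
-b(\xi)P'(\xi)=\frac{\Gamma(1+\alpha)}2\Big(\xi Q(\xi)+\int_\xi^\infty Q\Big).
\end{equation}
For $b=1$, a solution $P_1$ with $P_1(0)=1$ is obtained by letting $\omega(t)P_1(\xi)$ be the inverse Laplace transform of $z^{-\alpha}e^{-xz^{\alpha/2}}$. It is positive, because $e^{-xz^{\alpha/2}}$ is the transform of a stable density. The contour integral shows that $P_1$ and $P_1'$ decay exponentially.

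For $0<h<\frac12$, choose a smooth $b\in(0,1]$ with $b=1$ outside $(1-h,1)$ and $\int(1/b-1)\d\xi=1$. Set $\widehat P=P_1$ on $[1,\infty)$, and solve \eqref{eq:profile} with this $b$ from $\xi=1$ down to $\xi=0$. Since $Q(\xi)$ is an average of $P$ over $[\xi,\infty)$, this is a linear Volterra equation with a nonnegative kernel. As $1/b\ge1$ and $\int_0^1b^{-1}=2$, Picard iteration and Gr\"onwall's inequality give $P_1\le\widehat P\le C$, uniformly in $h$. Integrating \eqref{eq:profile} then gives
\[
\widehat P(0)\ge1+c_1,\qquad c_1=\frac{\Gamma(1+\alpha)}2\int_1^\infty Q_1>0 .
\]
For $\xi\in[1-h,1]$, only values $\theta>(1-h)^{2/\alpha}$ contribute to $\widehat Q(\xi)-Q_1(\xi)$. Hence $\widehat Q-Q_1\le Ch^{1-\alpha}$ there. The normalized profile $P_2=\widehat P/\widehat P(0)$ thus satisfies $P_2(0)=1$ and
\[
Q_2\le\frac{Q_1+Ch^{1-\alpha}}{1+c_1}\quad\text{on }[1-h,1].
\]
Since $Q_1$ is continuous and $Q_1(1)>0$, we can fix $h$ small and find numbers $y_1<y_2$ with
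\begin{equation}\label{eq:gap}
1-Q_1<y_1<y_2<1-Q_2\quad\text{on }[1-h,1].
\end{equation}

\emph{Step 2: the coefficient.} Let $u_i=\M v_i$, $i=1,2$, solve the linear problems on $\Omega$ with initial value $u_0$, zero source, and coefficients $b_1=1$ and $b_2=b(\xi)$. For $t^{\alpha/2}\le\frac12$, the function $\tilde v_i=u_0(x)(1-P_i(\xi))$ solves the same problem with the source
\[
-\omega\big(u_0''(1-P_i(\xi))-2u_0'\,\partial_x[P_i(\xi)]\big).
\]
This source is supported in $x\ge\frac12$ and is bounded by $C\omega$. By Theorem \ref{thm:exist}, $\|u_i(t)-u_0(1-Q_i)\|_\infty\le Ct^\alpha$. So if $T$ is small, \eqref{eq:gap} gives $u_1<y_1<y_2<u_2$ on the layer $\{1-h\le\xi\le1\}$.

Take a smooth $\varsigma:\mathbb R\to[0,1]$ with $\varsigma=0$ on $(-\infty,y_1]$ and $\varsigma=1$ on $[y_2,\infty)$, and define
\[
a(x,t,y)=1+\big(b(xt^{-\alpha/2})-1\big)\varsigma(y).
\]
Both $\partial_ya$ and $t\partial_ta$ are bounded, so Assumption \ref{ass:1} holds. Moreover $a(u_i)=b_i$, on the layer and off it. Hence $u_1$ and $u_2$ both solve \eqref{eq:pde}, and they differ on the layer.
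\end{proof}

\section{Concluding remarks}
Written in the variable $v=\omega^{-1}\partial_t^{1-\alpha}u$, the model \eqref{eq:pde} has a maximum principle and an energy identity. Together with elliptic regularity, these give global existence and time analyticity for all bounded initial values. For initial values with small jumps they also give uniqueness and time stepping of arbitrarily high order.

Some questions remain. The coefficient in Theorem \ref{thm:nonunique} depends explicitly on $x$ and $t$, and we do not know whether large jumps can destroy uniqueness when $a=a(u)$. The constants $\epsilon_0$ and $\kappa$ are not explicit, and our estimates are not uniform as $\alpha\to1$. The error analysis assumes exact time integrals and exact solution of the nonlinear systems. We report no numerical experiments, and we do not claim that the order $q+1-\alpha$ is optimal.

\end{document}
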